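\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Bk}{Bk}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{dfn}[tw]{Definition}
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\newtheorem{ex}[tw]{Example}
\newtheorem{notation}[tw]{Notation}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Rational cuspidal curves have at most four cusps]{Rational cuspidal plane curves have at most four cusps:\\ a short proof}
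\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koras and Palka proved that a rational cuspidal curve in the complex projective plane has at most four cusps, and that only one quintic attains the bound. We give a short proof, in which adjoint curves map the plane birationally onto a quadric cone.
\end{abstract}

\maketitle

\section{Main result}

The ground field is $\C$.

\smallskip
An algebraic curve $\bar E\subseteq\PP^2$ homeomorphic to $\PP^1$ is rational and has a single branch at each singular point. These points are called \emph{cusps}, and the curve is called \emph{rational cuspidal}. There are infinite families of such curves with one, two and three cusps; for three cusps see \cite{FZ96}. A curve with four cusps occurs in Namba's list of quintics \cite{Nam84}. We give a new proof of the following theorem.

\begin{tw}[Koras--Palka \cite{KP22}]\label{thm:main}
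Let $\bar E\subseteq\PP^2$ be an algebraic curve homeomorphic to $\PP^1$. Then $\bar E$ has at most four singular points. If there are four, then in suitable coordinates $\bar E$ is the image of
\begin{equation}\label{eq:quintic}
[s:t]\mapsto[s^4t:s^2t^3-s^5:t^5+2s^3t^2].
\end{equation}
\end{tw}

The earlier bounds were nine for rigid curves (Orevkov and Zaidenberg \cite{OZ95}), eight (Tono \cite{Ton05}) and six (Palka \cite{Pal19}). Let $(X,D)\to(\PP^2,\bar E)$ be the minimal log resolution. The proof in \cite{KP22}, which is the only one known to us, studies the minimal model program for $(X,\frac12D)$. A long case analysis shows that the program contracts no curve outside $D$. The remaining types of cusps are then listed by their Hamburger--Noether pairs, and their combinations are tested.

\smallskip
The proof below needs no list of cusps and uses no result of \cite{KP22}. Its key step is Theorem \ref{thm:vanishing}: if there are at least four cusps then $|2K_X+D|=\emptyset$. To prove it we apply the orbifold Bogomolov--Miyaoka--Yau (BMY) inequality once, giving the coefficient $\frac12$ to the last exceptional curve over each cusp. The outcome is so restrictive that a member of $|2K_X+D|$ would produce a K3 surface of Picard rank at least $21$. We then observe that each cusp determines an adjoint curve. Since $|2K_X+D|=\emptyset$, Riemann--Roch shows that four of these curves define a birational morphism from $X$ onto a quadric, and that the image of $D$ consists of a sextic and some lines. The Hurwitz formula and a count of contracted curves finish the proof.

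\smallskip
Several ideas come from earlier work. Proposition \ref{prop:BMY} refines the inequality $h^0(2K_X+D)+\ind D\leq5$, versions of which underlie all the bounds above; see \cite[\S3]{Pal12} for this form. Koras and Palka delete $(-1)$-curves from the boundary before applying the BMY inequality in one of their final cases. The use of $K_X+\frac12D$, and the role of $(-2)$-twigs in it, are due to Palka \cite{Pal19}; the contractions in Section \ref{sec:vanishing} are a crude version of his construction. The K3 argument is the classical one which bounds the total Milnor number of a plane sextic with simple singularities by $19$. Adjoint systems go back to Castelnuovo and Enriques, and they were applied to rational plane curves in \cite{Wak78} and \cite{MKM83}. Other proofs of the uniqueness of the quintic are in \cite{Nam84} and \cite{PP20}, and four-cuspidal curves on Hirzebruch surfaces are constructed in \cite{Moe13}.

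\tableofcontents

\section{Preliminaries}

Let $B$ be a reduced divisor on a smooth projective surface. We write $\#B$ for the number of its components, and for a component $A$ we put $\beta_B(A)=A\cdot(B-A)$. We call $A$ a \emph{tip} if $\beta_B(A)=1$ and \emph{branching} if $\beta_B(A)\geq3$. A \emph{twig} of $B$ is a chain $T=T_1+\dots+T_k$ of smooth rational components with $T_l\cdot T_{l+1}=1$, $\beta_B(T_1)=1$ and $\beta_B(T_l)=2$ for $l>1$. It meets $B-T$ in one point, which lies on $T_k$. A \emph{$(-2)$-twig} is a twig made of $(-2)$-curves.

The \emph{discriminant} $d(T)$ of a chain is the determinant of the negative of its intersection matrix, with $d(0)=1$. For a twig with all $T_l^2\leq-2$, the \emph{inductance} and the \emph{bark} are \cite{Fuj82}
\[
\ind T=\frac{d(T-T_1)}{d(T)},\qquad \Bk T=\sum_{l=1}^k\frac{d(T_{l+1}+\dots+T_k)}{d(T)}\,T_l .
\]
The coefficients of $\Bk T$ lie in $(0,1)$. We have $T_1\cdot\Bk T=-1$, $T_l\cdot \Bk T=0$ for $l>1$, and $(\Bk T)^2=-\ind T$. The numbers $-T_l^2$ form the Hirzebruch--Jung continued fraction of $1/\ind T$. Hence $T_1^2=-2$ if and only if $\ind T\geq\frac12$, and $T$ is a $(-2)$-twig if and only if $\ind T=1-1/d(T)$.

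\begin{notation}
From now on $\bar E\subseteq\PP^2$ is a rational cuspidal curve with cusps $q_1,\dots,q_c$, and \emph{we assume that $c\geq4$}. Let $\pi\colon X\to\PP^2$ be the minimal log resolution and put $K=K_X$. The reduced total transform of $\bar E$ is a tree of smooth rational curves
\[D=E+Q_1+\dots+Q_c,\]
where $E$ is the proper transform and $Q_j=\pi^{-1}(q_j)$. We have $\#D=\rho(X)$. The surface $U=X\setminus D$ is affine and $\Q$-acyclic, so its Euler characteristic is $e(U)=1$.

Each $Q_j$ is negative definite and contains a unique $(-1)$-curve $C_j$. It meets $E$ only at a point $t_j\in C_j$, and $C_j$ meets exactly two other components $N_j,N_j'$ of $Q_j$. Since $E$ and the $C_j$ are branching, all curves in twigs of $D$ have self-intersection at most $-2$. We denote by $\Bk D$ and $\ind D$ the sums of the barks and of the inductances of the maximal twigs of $D$, and by $\ind_j$ the part of $\ind D$ coming from $Q_j$. Put
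\[
Z_j=2C_j+N_j+N_j',\qquad H=K+D-\Bk D,\qquad p_2=h^0(2K+D).
\]
\end{notation}

We recall the classical description of $Q_j$, cf.\ \cite{OZ95}.

\begin{lem}\label{lem:cusp}\
\begin{enumerate}[(a)]
\item The branching component of $D$ created first over $q_j$ meets two maximal twigs $T',T''$. Their discriminants $a=d(T')>b=d(T'')\geq2$ are coprime, and
\[\ind T'=1-\frac ba,\qquad \ind T''=\Big\lceil\frac ab\Big\rceil-\frac ab .\]
\item The divisor $Q_j$ contains a chain $V_j+C_j+V_j'$ of discriminant $1$ with the following property. If $q_j$ has one Puiseux pair then $V_j=T'$, $V_j'=T''$ and the chain is $Q_j$. Otherwise $V_j$ is a maximal twig other than $T',T''$, and $V_j'$ is a possibly empty chain of non-branching components joining $C_j$ to another branching component.
\end{enumerate}
\end{lem}

\begin{proof}
The blow-ups over $q_j$ fall into groups, one for each Puiseux pair. Each group is toric in suitable local coordinates and creates a chain of discriminant $1$ with one $(-1)$-curve. The next group starts at a point of this curve lying on no other exceptional curve. The last group gives (b).

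The $(-1)$-curve of the first group corresponds to a primitive vector $(a,b)$ with $a>b\geq2$. The twigs $T'$ and $T''$ resolve the cones which $(a,b)$ spans with $(0,1)$ and with $(1,0)$. Their tips correspond to $(1,1)$ and $(\lceil a/b\rceil,1)$. The discriminant of a chain is the determinant of the cone it resolves, which gives (a).
\end{proof}

Besides textbook surface theory we use the following two published results.

\begin{prop}\label{prop:known}
The surface $U$ is of log general type \cite{Wak78} and contains no curve isomorphic to $\C^1$ \cite{MT92}. Consequently $H$ is the positive part of the Zariski decomposition of $K+D$ (\cite[2.3.11]{Miy01}, see also \cite[\S2]{Pal19}), so $H$ is nef and big.
\end{prop}

\begin{prop}[The BMY inequality, {\cite[Theorem 0.1]{Lan03}}]\label{prop:Langer}
Let $Y$ be a normal projective surface and $\Lambda$ a $\Q$-divisor with coefficients in $[0,1]$. If $(Y,\Lambda)$ is log canonical and a positive multiple of $K_Y+\Lambda$ is effective, then $(K_Y+\Lambda)^2\leq3e_{\rm orb}(Y,\Lambda)$.
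\end{prop}

Here $e_{\rm orb}$ is the Euler characteristic of $Y$ with each point counted with a local weight. At every point our pair will be analytically a quotient of $(\C^2,\lambda_1\{x=0\}+\lambda_2\{y=0\})$, with $\lambda_1\in[0,1]$ and $\lambda_2\in\{0,1\}$, by a diagonal cyclic group $G$ acting freely off the origin. Such a point is log canonical and has weight $(1-\lambda_1)(1-\lambda_2)/|G|$, see \cite[(0.2.2), 3.3, 3.4]{Lan03}.

Since $\lceil H\rceil=K+D$, the Kawamata--Viehweg vanishing theorem gives $p_2=\chi(2K+D)$. As $D\cdot(K+D)=-2$, we obtain the known formulas
\begin{equation}\label{eq:p2}
K\cdot(K+D)=p_2,\qquad (K+D)^2=p_2-2,\qquad H^2=p_2-2+\ind D .
\end{equation}

The next lemma provides the adjoint curves.

\begin{lem}\label{lem:adjoint}\
\begin{enumerate}[(a)]
\item For every $J\subseteq\{1,\dots,c\}$ we have $h^0(K+E+\sum_{j\in J}Z_j)=|J|$.
\item The unique divisor $G_j\in|K+E+Z_j|$ is disjoint from $E+Z_j$.
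\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $X\to X'$ be the contraction of the curves $C_j$, $j\in J$, and let $B'$ be the image of $E+\sum_{j\in J}(N_j+N_j')$. It is connected, has $2|J|+1$ smooth rational components, and its singularities are $|J|$ ordinary triple points. So $p_a(B')=|J|$. Since $X'$ is rational, $h^0(K_{X'}+B')=h^0(\omega_{B'})=|J|$. The pull-back of $K_{X'}+B'$ is $K+E+\sum_{j\in J}Z_j$.

(b) We have $\pi_*(K+Z_j)=K_{\PP^2}$, so $|K+Z_j|=\emptyset$ and $G_j$ does not contain $E$. By adjunction $G_j$ has degree zero on each of $E,C_j,N_j,N_j'$. Hence it misses $E$. Then it cannot contain $C_j$, so it misses $C_j$, and in the same way it misses $N_j$ and $N_j'$.
\end{proof}

\section{Numerical restrictions on the cusps}

Put $m_j=d(V_j)d(V_j')$ and $\theta_j=H\cdot C_j=1-\sum_T1/d(T)$, where $T$ runs over the maximal twigs meeting $C_j$. Define
\[
w_j=\ind_j+\frac{\theta_j}2-\frac1{4m_j}.
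\]

\begin{prop}\label{prop:BMY}
We have $p_2+w_1+\dots+w_c\leq5$.
\end{prop}

\begin{proof}
Let $\alpha\colon X\to Y$ contract all maximal twigs of $D$ and all chains $V_j'$. Each contracted chain becomes a cyclic quotient singularity whose order is the discriminant of the chain. Put $\Lambda=\alpha_*(D-\frac12\sum_jC_j)$. The pair $(Y,\Lambda)$ has the local form described after Proposition \ref{prop:Langer}. Since $c\geq4$,
\[
K+D-\tfrac12\sum_jC_j\ \geq\ \tfrac1c\sum_j(K+E+Z_j),
\]
so a multiple of $K_Y+\Lambda$ is effective by Lemma \ref{lem:adjoint}.

The divisor $H$ has degree zero on all contracted curves, so $H=\alpha^*(K_Y+\alpha_*D)$. Also $(\alpha_*C_j)^2=-d(V_j+C_j+V_j')/m_j=-1/m_j$. Hence
\[
(K_Y+\Lambda)^2=H^2-\sum_j\Big(\theta_j+\frac1{4m_j}\Big).
\]
Points on components of $\Lambda$ with coefficient $1$ have weight $0$. The curve $\alpha(C_j)$ without its three special points contributes $-\frac12$ to $e_{\rm orb}$, and the image of a maximal twig $T$ meeting $C_j$ contributes $1/(2d(T))$. Thus $e_{\rm orb}(Y,\Lambda)=1-\frac12\sum_j\theta_j$. Now apply Proposition \ref{prop:Langer} and \eqref{eq:p2}.
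\end{proof}

\begin{dfn}
A maximal twig of $D$ is \emph{critical} if its tip is a $(-2)$-curve and it is not a $(-2)$-twig meeting some $C_j$.
\end{dfn}

\begin{lem}\label{lem:w}
We always have $w_j\geq\frac78$. If $Q_j$ contains a critical twig then $w_j>\frac98$, and if it contains at least two then $w_j>\frac{11}8$.
\end{lem}

\begin{proof}
We drop the index $j$ and use Lemma \ref{lem:cusp}. A maximal twig $T$ meeting $C$ contributes $x(T)=\ind T-1/(2d(T))$ to $w$. Clearly $x(T)\geq1/(2d(T))$. If $T$ is critical then $\ind T>\frac12$, so $2d(T-T_1)\geq d(T)+1$ and $x(T)\geq\frac12$.

\smallskip
Assume first that the cusp has more than one Puiseux pair. Then
\[
w=\tfrac12+f+\Big(x(V)-\frac1{4m}\Big)+\sum_{T\neq T',T'',V}\ind T,\qquad\text{where } f=\ind T'+\ind T''.
\]
The bracket is positive, and it is at least $\frac38$ if $V$ is critical. With $\xi=a/b$ we have $f=1+\lceil\xi\rceil-\xi-1/\xi>1-1/\lceil\xi\rceil\geq\frac12$. So $w>1$, and $w>\frac{11}8$ if a twig other than $T',T''$ is critical. If both $T'$ and $T''$ are critical then $f\geq1$ and $w>\frac32$. If one of them is critical then $\xi>2$ or $\xi\leq\frac32$. In both cases $f>\frac23$, so $w>\frac76>\frac98$.

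\smallskip
Assume now that there is one Puiseux pair. Writing $\ind T''=r/b$ we get
\[
w=\frac12+x(T')+x(T'')-\frac1{4ab}=\frac32-\frac{2b+1}{2a}+\frac{2r-1}{2b}-\frac1{4ab}.
\]
If both twigs are critical then $w\geq\frac32-\frac1{24}>\frac{11}8$. If $a>2b$ then $3b\leq a+r$ and $a\geq5$, so
\[
w\geq\frac76-\frac{2r+3}{6a}+\frac{2r-1}{2b}-\frac1{4ab}
>\frac76+\frac1b\Big(\frac{2r-1}2-\frac{2r+3}{12}-\frac1{20}\Big)>\frac76 .
\]
It remains to treat $a=b+u$ with $0<u<b$. Then $T'$ is not critical, $r=b-u$ and
\[
w=\frac32-\frac1{b+u}-\frac{4u^2+2u+1}{4b(b+u)} .
\]
For fixed $u$ this increases with $b$. Its value at $b=u+1$ is $1-\frac3{4(u+1)(2u+1)}\geq\frac78$. If $T''$ is critical then $u\geq2$ and $b\geq2u+1$, so
\[
w\geq\frac32-\frac{4u^2+10u+5}{4(2u+1)(3u+1)}>\frac98 ,
\]
where the last inequality amounts to $10u^2-5u-7>0$.
\end{proof}

\begin{cor}\label{cor:critical}
If $p_2\neq0$ then $p_2=1$ and $D$ has at most one critical twig.
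\end{cor}

\begin{proof}
We have $\sum w_j\geq\frac72$, and two critical twigs would give $\sum w_j>4$. Apply Proposition \ref{prop:BMY}.
\end{proof}

\section{Vanishing of the second adjoint system}\label{sec:vanishing}

\begin{tw}\label{thm:vanishing}
We have $p_2=0$.
\end{tw}

\begin{proof}
Suppose not. By Corollary \ref{cor:critical}, $p_2=1$ and $D$ has at most one critical twig.

Put $(X_0,D_0)=(X,D)$. Given $(X_i,D_i)$, write $K_i=K_{X_i}$ and $M_i=2K_i+D_i$. If $X_i$ contains a $(-1)$-curve $A$ with $M_i\cdot A\leq0$, let $\sigma\colon X_i\to X_{i+1}$ contract it and put $D_{i+1}=\sigma_*D_i$.

We begin by contracting $C_1,\dots,C_c$. Each $C_j$ meets at most one $(-2)$-twig of $D$, because $Q_j$ is negative definite. We contract these twigs next, ending each with its tip. These steps are allowed, since $M_0$ has degree $-1$ on these tips and degree $0$ on the other curves involved. We then continue in any way until the process stops at some $(X_n,D_n)$. Each $D_i$ is connected. It is not negative definite, as it supports the direct image of $\pi^*\bar E$.

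\begin{claim}\label{cl:process}
For every $i$ the following hold.
\begin{enumerate}[(a)]
\item $X_i\setminus D_i$ is isomorphic to an open subset of $U$, and $e(X_i\setminus D_i)=1$.
\item The morphism $X\to X_i$ is an isomorphism over a neighborhood of every twig of $D_i$. In particular, twigs of $D_i$ contain no $(-1)$-curves.
\item $M_i\cdot(K_i+D_i)=0$, and $(K_i+D_i)^2\geq3$ if $i\geq c$.
\end{enumerate}
\end{claim}

\begin{proof}
For $i=0$ parts (a) and (b) are clear, and \eqref{eq:p2} gives $M_0\cdot(K+D)=0$ and $(K+D)^2=-1$. Consider the step which contracts $A\subseteq X_i$.

If $A\not\subseteq D_i$ then $A\cdot D_i\leq2$. Since $U$ contains no complete curve and no affine line, $A$ meets $D_i$ transversally in two points, and $e(A\setminus D_i)=0$. If $A\subseteq D_i$ then $\beta:=\beta_{D_i}(A)=M_i\cdot A+3\leq3$. Here $\beta\neq0$ because $D_i\neq A$, and $\beta\neq1$ by (b). In both cases (a) is preserved and $\sigma(A)$ is a singular point of $D_{i+1}$.

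Suppose that $\sigma(A)$ lies on a twig $T$ of $D_{i+1}$. Then it is a node which disconnects $D_{i+1}$. As $D_i$ is connected, we get $A\subseteq D_i$. But then $\sigma^{-1}(T)$ is a twig of $D_i$ containing $A$, which is impossible. So (b) is preserved.

The pair $(M_i\cdot A,(K_i+D_i)\cdot A)$ equals $(-1,0)$ if $A\subseteq D_i$ and $\beta=2$, and equals $(0,1)$ otherwise. Hence $M_i\cdot(K_i+D_i)$ does not change and $(K_i+D_i)^2$ does not decrease. The latter grows by $1$ in each of the first $c$ steps.
\end{proof}

By Claim \ref{cl:process}(b), a $(-2)$-curve which is a tip of $D_n$ comes from the tip of a critical twig. So there is at most one such curve. Let $\Delta$ be the longest $(-2)$-twig of $D_n$, with $\Delta=0$ if there is none. Put $\iota=\ind\Delta\in[0,1)$ and $P=M_n-\Bk\Delta$, where $\ind 0=0$ and $\Bk 0=0$. Then $P$ has degree zero on the components of $\Delta$.

\begin{claim}\label{cl:nef}
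$P$ is nef.
\end{claim}

\begin{proof}
Since $p_2=1$, there is a divisor in $|M_n|$. Write it as $\Theta+\Theta'$, where $\Theta$ is its part supported on $\Delta$. On every component of $\Delta$ the divisor $\Theta-\Bk\Delta$ has the same degree as $-\Theta'$, which is at most $0$. As $\Delta$ is negative definite, $\Theta\geq\Bk\Delta$. So a multiple of $P$ is effective. Suppose that $P\cdot A<0$ for some curve $A$. Then $A^2<0$, $A\not\subseteq\Delta$ and $M_n\cdot A<A\cdot\Bk\Delta$.

Assume that $A\not\subseteq D_n$. Since $D_n\geq\Bk\Delta$, we have $K_n\cdot A<0$, so $A$ is a $(-1)$-curve. The process has stopped, so $M_n\cdot A\geq1$, and therefore $A\cdot\Delta\geq2$. Let $\Delta'$ be the shortest subchain of $\Delta$ containing all components which meet $A$. Then $2A+\Delta'$ is nef and $P\cdot(2A+\Delta')<0$; a contradiction.

Assume that $A\subseteq D_n$. Then $A\cdot\Delta\in\{0,1\}$, and by adjunction
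\[
4p_a(A)-4-A^2+\beta_{D_n}(A)=M_n\cdot A\leq A\cdot\Delta-1\leq0 .
\]
So $A\cong\PP^1$. The process has stopped, so $A^2\leq-2$, and $\Delta+A$ is negative definite. Hence $\Delta+A\neq D_n$, and connectedness gives $\beta_{D_n}(A)\geq A\cdot\Delta+1$. The inequality above now forces $A^2=-2$ and $\beta_{D_n}(A)=A\cdot\Delta+1$. Thus $A$ is a $(-2)$-tip outside $\Delta$, or $\Delta+A$ is a longer $(-2)$-twig; a contradiction.
\end{proof}

\begin{claim}\label{cl:trivial}
$D_n\sim-2K_n$.
\end{claim}

\begin{proof}
We have $0\leq P^2=M_n^2+\iota$ and $M_n^2$ is an integer, so $P^2\geq\iota$. By Claim \ref{cl:process}(c), $P\cdot(K_n+D_n)=-(K_n+D_n)\cdot\Bk\Delta=\iota$. The Hodge index theorem gives
\[3\iota\leq P^2\,(K_n+D_n)^2\leq\iota^2,\]
so $\iota=0$ and $P=M_n$. Now $M_n^2\geq0$ and $M_n$ is orthogonal to a divisor of positive square, so $M_n$ is numerically trivial. Since $X_n$ is rational, $M_n\sim0$.
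\end{proof}

The pair $(X,\frac12D)$ is Kawamata log terminal, and contractions of curves with $M_i\cdot A\leq0$ preserve this property. Hence the double cover of $X_n$ branched along $D_n\in|-2K_n|$ is log terminal \cite[5.20]{KM98} and Gorenstein, so it has only Du Val singularities. Its canonical class is trivial and its irregularity is $h^1(\mathcal O_{X_n})+h^1(K_n)=0$. So its minimal resolution is a K3 surface. The number of exceptional curves of this resolution is the total Milnor number $\mu$ of $D_n$, hence
\[\rho(X_n)+\mu\leq20 .\]
On the other hand, $e(D_n)=\mu-D_n\cdot(K_n+D_n)=\mu-2K_n^2$ and $e(X_n)=12-K_n^2$. Claim \ref{cl:process}(a) gives $\mu=11+K_n^2$. Since $\rho(X_n)=10-K_n^2$, we get $\rho(X_n)+\mu=21$; a contradiction.
\end{proof}

\section{Consequences of the vanishing}

\subsection{The morphism onto a quadric}

We use the first four cusps. Put
\[
B=E+Z_1+\dots+Z_4,\qquad R=D-B_{\rm red}.
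\]
By Lemma \ref{lem:adjoint}(a) the system $|K+B|$ defines a rational map $\varphi\colon X\dashrightarrow\PP^3$. Let $F$ be the moving part of this system. It is nef and $h^0(F)=4$.

\begin{lem}\label{lem:sextic}
The system $|K+B|$ has no base points on $B$. In suitable coordinates $\varphi$ maps $Z_j$, $j\leq 4$, to the $j$-th coordinate point $y_j$, and on $E\cong\PP^1$ it is given by
\begin{equation}\label{eq:sextic}
t\mapsto\big[(t-t_1)^{-2}:(t-t_2)^{-2}:(t-t_3)^{-2}:(t-t_4)^{-2}\big].
\end{equation}
This map is injective. Its image $\Gamma$ is a sextic whose singular points are ordinary cusps at $y_1,\dots,y_4$.
\end{lem}

\begin{proof}
All indices here are at most $4$. By Lemma \ref{lem:adjoint}(b) the member $G_j+\sum_{i\neq j}Z_i$ of $|K+B|$ is disjoint from $Z_j$ and cuts out $\sum_{i\neq j}2t_i$ on $E$. So these four members are independent and have no common point on $B$. Taking them as coordinates, we get $\varphi(Z_j)=y_j$ and \eqref{eq:sextic}, where $t$ is a coordinate on $E$ in which the $t_j$ are finite.

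Off the points $t_j$ all four coordinates are nonzero. Inverting them gives the embedding of $\PP^1$ as a conic, so \eqref{eq:sextic} is an embedding there. Near $t_j$ the affine coordinates are $(t-t_j)^2/(t-t_i)^2$, $i\neq j$. They vanish to order $2$, and a combination of two of them vanishes to order exactly $3$.
\end{proof}

\begin{prop}\label{prop:quadric}\
\begin{enumerate}[(a)]
\item $\varphi$ is a birational morphism onto a quadric surface $S\subseteq\PP^3$.
\item The image of every connected component of $R$ is a point or a line.
\end{enumerate}
\end{prop}

\begin{proof}
The divisor $2K+B+R=2K+D+C_1+\dots+C_4$ has degree $-1$ on each of $C_1,\dots,C_4$, so $h^0(2K+B+R)=p_2=0$. Hence $h^0(K+F+T)=0$ whenever $0\leq T\leq R$. Also $h^2(K+F+T)=h^0(-F-T)=0$, so
\begin{equation}\label{eq:genus}
p_a(F+T)=\chi(K+F+T)\leq0 .
\end{equation}

(a) If the image of $\varphi$ were a curve, it would be $\Gamma$. Then $F$ would be the pull-back of a divisor of degree $6$ under a rational map $X\dashrightarrow\PP^1$, contrary to $h^0(F)=4$. So the image is a surface $S$ which spans $\PP^3$. Hence $F^2\geq\deg\varphi\cdot\deg S\geq2$, and the first inequality is strict if $|F|$ has a base point. By Riemann--Roch and \eqref{eq:genus},
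\[
4=h^0(F)\geq\chi(F)=F^2+2-p_a(F)\geq F^2+2 .
\]
So $F^2=2$ and $p_a(F)=0$, which proves (a).

(b) A connected component $T$ of $R$ has $p_a(T)=0$. Thus $p_a(F+T)=F\cdot T-1$, and \eqref{eq:genus} gives $F\cdot T\leq1$.
\end{proof}

\begin{lem}\label{lem:lines}\
\begin{enumerate}[(a)]
\item $\Gamma$ lies in the smooth locus of $S$, and no line on $S$ is tangent to $\Gamma$ at a smooth point of $\Gamma$.
\item A line $\ell\subseteq S$ through $y_j$ cuts out on $E$ a divisor $2t_j+t_\ell$ with $t_\ell\notin\{t_1,\dots,t_4\}$.
\item Distinct lines $\ell$ through cusps of $\Gamma$ have distinct points $t_\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(a), (b) The minimal resolution of $S$ is $\PP^1\times\PP^1$ or $\F_2$, and $\varphi$ factors through it. Each ruling restricts to a map $E\to\PP^1$, which is ramified at $t_j$ whenever $y_j$ is a smooth point of $S$. There are at least three such points, so by the Hurwitz formula the map has degree at least $3$. If $S$ is smooth, the two degrees add up to $\deg\Gamma=6$. If $S$ is a cone, then $6$ is twice the degree plus the intersection number of the proper transform of $\Gamma$ with the negative section of $\F_2$. So $\Gamma$ misses the vertex, and in all cases the degree is $3$. By the Hurwitz formula the ramification divisor is then exactly $t_1+\dots+t_4$. This gives both statements.

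(c) Suppose that $t_\ell=t_{\ell'}$ and $\ell\neq\ell'$. The two lines meet at $\varphi(t_\ell)$, so they pass through different cusps, say $y_1$ and $y_2$. The plane they span cuts out $2t_1+2t_2+2t_\ell$ on $E$. By \eqref{eq:sextic}, a plane through $y_1$ and $y_2$ cuts out $2t_1+2t_2$ plus a member of the pencil spanned by $2t_3$ and $2t_4$. This pencil has no third non-reduced member; a contradiction.
\end{proof}

\subsection{The image of the boundary}

\begin{prop}\label{prop:four}
We have $c=4$.
\end{prop}

\begin{proof}
Suppose that $c\geq5$. Then $Q_5$ is a connected component of $R$, so $\varphi(Q_5)$ is the point $z=\varphi(t_5)$ or a line through $z$. By Lemma \ref{lem:lines}(a), $S$ is smooth at $z$ and $\Gamma\cup\varphi(Q_5)$ has normal crossings there.

The curve $C_5$ meets $E$, so it is not a fixed component of $|K+B|$. Since $(K+B)\cdot C_5=0$, we get $F\cdot C_5=0$. Thus $\varphi$ factors through the contraction $X\to X'$ of $C_5$. Over a neighborhood of $z$ the morphism $X'\to S$ is a composition of blow-ups, so the preimage of $\Gamma\cup\varphi(Q_5)$ in $X'$ has normal crossings over $z$. But it contains the images of $E$, $N_5$ and $N_5'$, which pass through one point over $z$; a contradiction.
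\end{proof}

\begin{prop}\label{prop:cone}
The quadric $S$ is a cone. After renumbering the cusps, the following hold.
\begin{enumerate}[(a)]
\item $\varphi(D)=\Gamma\cup\ell$, where $\ell$ is the line on $S$ through $y_1$. Exactly one curve $A\not\subseteq D$ is contracted by $\varphi$, and it meets $E$ at $t_\ell$.
\item The triple $(X,D,E)$ is determined by $(S,\Gamma,y_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $L_1,\dots,L_k$ be the components of $D-E$ not contracted by $\varphi$. The morphism $\varphi$ contracts $\rho(X)-\rho(S)$ curves, and $\#D-1-k=\rho(X)-1-k$ of them lie in $D$. So it contracts exactly
\[k+1-\rho(S)\]
curves not contained in $D$.

Each connected component of $R$ inside $Q_j$ meets $Z_j$. By Proposition \ref{prop:quadric} the curves $\ell_i=\varphi(L_i)$ are therefore distinct lines, and $\ell_i$ passes through $y_j$ if $L_i\subseteq Q_j$. The fiber of $\varphi$ through $t_{\ell_i}$ is connected and meets the disjoint curves $E$ and $L_i$. So it contains a curve $A_i$ through $t_{\ell_i}$. By Lemma \ref{lem:lines}(b),(c), the curves $A_1,\dots,A_k$ are distinct and not contained in $D$. It follows that $\rho(S)=1$, so $S$ is a cone, and that $\varphi$ contracts no further curve outside $D$.

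In particular, the fiber over the vertex lies in $D-E$, say in $Q_1$. Every $L_i$ meets this fiber, so $L_i\subseteq Q_1$ and $\ell_i$ is the line through $y_1$. Thus $k\leq1$. The set $\varphi(Q_1)$ is connected and contains both $y_1$ and the vertex, so $k=1$.

(b) We regard $\Gamma$ and $\ell$ as curves on $\F_2$, and denote the negative section by $\Sigma$. Let $\psi\colon X\to\F_2$ be the induced morphism and put $z=\psi(A)$. By (a), $D$ consists of all components of $\psi^{-1}(\Gamma\cup\ell\cup\Sigma)$ except $A$. It remains to determine $\psi$.

The only $(-1)$-curves which $\psi$ can contract are $C_1,\dots,C_4$ and $A$. So the non-trivial fibers of $\psi$ lie over $y_1,\dots,y_4,z$. Each has a unique $(-1)$-curve, and this curve meets $E$. Hence over each of the five points, $\psi$ is a sequence of blow-ups centered on the successive proper transforms of $\Gamma$.

Over $y_j$ the last center lies on two exceptional curves, because the fiber contains $N_j$ and $N_j'$. For an ordinary cusp only the third center has this property, so there are exactly three blow-ups.

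The line $\ell$ meets $\Gamma$ with multiplicity $2$ at $y_1$ and $1$ at $z$, so it contains only the first center over each of these points. Suppose there are at least two blow-ups over $z$. Then the first exceptional curve over $z$ is a $(-2)$-curve in $Q_1$. After contracting $\psi^{-1}(y_1)$, the proper transform of $\ell$ becomes a $(-1)$-curve which meets this curve and the $(-2)$-curve $\Sigma$. This is impossible, because $Q_1$ is negative definite. So there is exactly one blow-up over $z$.
\end{proof}

\begin{ex}\label{ex:quintic}
We check that \eqref{eq:quintic} defines a rational cuspidal curve with four cusps. The three forms are independent and have no common zero. Since $5$ is prime, the map is birational onto a quintic, whose $\delta$-invariants add up to $6$. The differential of the map vanishes at the three points with $s^3+2t^3=0$. Near $[0:1]$ the affine coordinates are $x=s^4/(1+2s^3)$ and $y=(s^2-s^5)/(1+2s^3)$. Here $y$ has order $2$ and $x-y^2$ has order $7$, so this branch has $\delta=3$. The four singular branches already contribute $3+1+1+1=6$. So the map is injective and there are no other singular points.
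\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $\bar E$ has at least four cusps. By Proposition \ref{prop:four} it has exactly four. Let $\ell$ be as in Proposition \ref{prop:cone}. Choose a new coordinate $t$ on $E$ with $t_1=\infty$ and $t_\ell=0$, and put $g(t)=(t-t_2)(t-t_3)(t-t_4)$.

The planes through $y_1$ cut out on $E$ the linear system spanned by the polynomials $g^2/(t-t_j)^2$, $j=2,3,4$, viewed as binary sextics. The plane tangent to the cone $S$ along $\ell$ cuts out $4t_1+2t_\ell$, which corresponds to the polynomial $t^2$. So $t^2/g^2$ is a linear combination of the functions $(t-t_j)^{-2}$, and its residues vanish:
\[
\frac{t_j\big(2g'(t_j)-t_jg''(t_j)\big)}{g'(t_j)^3}=0,\qquad j=2,3,4 .
\]
Write $g=t^3+g_2t^2+g_1t+g_0$. The polynomial $2g'-tg''=2g_2t+2g_1$ has three roots, so $g=t^3+g_0$. After rescaling $t$, the points $t_2,t_3,t_4$ are the cube roots of unity.

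By Lemma \ref{lem:sextic} the pair $(\Gamma,y_1)$ is therefore unique up to a projective equivalence. The sextic $\Gamma$ spans $\PP^3$, so by B\'ezout's theorem $S$ is the only quadric containing it. By Proposition \ref{prop:cone}(b) the triple $(X,D,E)$ is unique up to an isomorphism. Contracting $D-E$, we see that $\bar E$ is unique up to an automorphism of $\PP^2$. By Example \ref{ex:quintic} it is the curve \eqref{eq:quintic}.
\end{proof}

\end{document}
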